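\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\tr}{tr}
\newcommand\id{\mathrm{id}}
\newcommand\pr{\mathrm{pr}}
\newcommand\dbar{\bar\partial}
\newcommand\bbc{\mathbb{C}}
\newcommand\bbp{\mathbb{P}}
\newcommand\bbq{\mathbb{Q}}
\newcommand\bbr{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}

\title{Approximation by algebraic curves on split projective bundles over surfaces.}
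\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve Demailly's approximation problem for smooth forms of bidimension $(1,1)$ on towers of split projective bundles over an arbitrary smooth projective surface $S$, for instance on $S\times\bbp^m$. On such a manifold, a smooth closed positive form is a weak limit of effective algebraic $1$-cycles exactly when its class is algebraic. The proof encodes a large sample of points of the form as a single point of a linear system, after correcting the divisor class of the sample at a cost which we bound using N\'eron--Tate heights.
\end{abstract}

\tableofcontents

\section*{Introduction}

Since the work of Lelong \cite{lelong}, a basic question about closed positive currents has been how far they are from currents of integration. In 1982, Demailly \cite{dem82} asked whether a closed strongly positive current $T$ on a projective manifold, whose class lies in the real span of the Hodge classes, can always be written as a weak limit
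\begin{equation}\label{eq:problem}
T=\lim_{k\to\infty}\sum_j w_{k,j}[Z_{k,j}],\qquad w_{k,j}>0,
\end{equation}
with the $Z_{k,j}$ algebraic subvarieties. He showed that this would imply the Hodge conjecture, and proved it in codimension one.

Babaee--Huh \cite{bh} later found a counterexample of bidimension $(2,2)$ on a toric fourfold, and Adiprasito--Babaee \cite{ab} gave counterexamples in all dimensions and codimensions at least two. These examples say nothing about \textit{curves}, where the Hodge conjecture is known. For curves on an $n$-fold, the results of Boucksom--Demailly--P\u{a}un--Peternell \cite{bdpp} and Toma \cite{toma} approximate the \textit{class} of a smooth closed positive form when that class is algebraic, but not the form itself. Coman--Marinescu \cite{cm} and Coman--Marinescu--Nguy\^en \cite{cmn} prove \eqref{eq:problem} for suitable wedge products of curvature currents of line bundles. When $n\geq3$, a closed positive $(n-1,n-1)$-form comes with no such decomposition.

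We study here smooth forms of bidimension $(1,1)$ on \textit{split towers} over a smooth projective surface $S$. By this we mean compositions
$$\pi:X=X_r\to X_{r-1}\to\dots\to X_0=S,$$
where each $X_i$ is the projectivisation of a direct sum of line bundles on $X_{i-1}$. We answer the question completely for these forms. Three points deserve mention:
\begin{enumerate}
\item nothing is assumed of $S$, which may be of general type and may carry holomorphic $2$-forms, in which case the condition on the class is a real restriction;
\item the form need not be a product, so that the result covers $\omega^{n-1}$ for every balanced metric $\omega$ such that $[\omega^{n-1}]$ is algebraic;
\item the result for $S\times\bbp^1$ has a consequence for transcendental K\"ahler forms on $S$ itself (Corollary \ref{cor:transc}).
\end{enumerate}

We need two notions, made precise in Section \ref{sec1}. By a theorem of Federer, any closed positive current of bidimension $(1,1)$ on $X$ is \textit{represented} by a sequence of smooth maps $u_k$ from weighted Riemann surfaces, whose failure to be holomorphic tends to zero in $L^2$. Such a sequence \textit{realises} a morphism $\rho:X\to Z$ if $\rho\circ u_k$ is asymptotic, in the Dirichlet norm, to a sequence of holomorphic maps. To obtain \eqref{eq:problem} it is enough to realise the identity of $X$, and we do so one level of the tower at a time.

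\bigskip\noindent\textbf{Theorem A.} (Theorems \ref{thm:lift}, \ref{thm:surface}.) Let $T$ be a smooth closed positive form of bidimension $(1,1)$ on a projective manifold $X$.
\begin{enumerate}
\item Let $E\to B$ be a direct sum of line bundles, and $\rho:X\to\bbp(E)$ a morphism. If a sequence representing $T$ realises the induced map to $B$, then it realises $\rho$ after passing to ramified covers.
\item Let $\pi:X\to S$ be a smooth morphism with connected fibres onto a smooth projective surface. If $[\pi_*T]\in\NS(S)_\bbr$, then some sequence representing $T$ realises $\pi$.
\end{enumerate}

Part (1) is a curvature computation on ruled surfaces. It relies on the linear structure of the fibres, which has no counterpart on $S$. For part (2), we choose a pencil on $S$ and let $N$ points move independently along $T$ over its base. After adding a correction of degree $O(\sqrt N)$, their images in $S$ form a divisor in a fixed linear system on a curve of the pencil. These linear systems form a split bundle over $\bbp^1$, to which (1) applies. The correction is cheap because the N\'eron--Tate height is quadratic, so that variances add, as in Maurey's empirical method \cite{pisier}. We also use the averaged projections of Hardt--Lin \cite{hl}, the equidistribution theorem of Shiffman--Zelditch \cite{sz}, and traces of K\"ahler potentials as in Varouchas \cite{var}. The two parts together give the main result.

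\bigskip\noindent\textbf{Theorem B.} (Theorem \ref{thm:main}.) Let $\pi:X\to S$ be a split tower over a smooth complex projective surface, and let $T$ be a smooth closed positive form of bidimension $(1,1)$ on $X$. These conditions are equivalent:
\begin{enumerate}
\item $T$ is a weak limit of effective real algebraic $1$-cycles;
\item $[T]$ lies in the real span of the classes of algebraic curves;
\item $[\pi_*T]\in\NS(S)_\bbr$.
\end{enumerate}

We do not settle the problem for curves on an arbitrary projective manifold, nor for currents which are not limits of smooth forms as above. The last subsection explains where our hypotheses are used.

\paragraph{Organisation of the paper.} Representing sequences are defined and constructed in Section \ref{sec1}. The first part of Theorem A occupies Section \ref{sec2}. Section \ref{sec3} contains the sampling construction, the second part of Theorem A, and Theorem B with its consequences.

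\section*{Conventions.}

Manifolds are connected complex projective manifolds, each with a K\"ahler form $\omega$. Currents have bidimension $(1,1)$, and $dd^c=\frac i{2\pi}\partial\dbar$. We write $\bbp(E)$ for the bundle of \textit{lines} in $E$.

A \textit{weighted surface} $\Sigma$ is a compact Riemann surface, possibly disconnected, with a positive weight on each component. Integrals and degrees on $\Sigma$ always include the weights. A \textit{cover} is a finite holomorphic map $p:\Sigma'\to\Sigma$ of weighted surfaces with $p_*[\Sigma']=[\Sigma]$. Pulling back to a cover preserves integrals, and we omit such pullbacks from the notation. Conformally invariant densities, such as $|du|^2=(|u_x|^2+|u_y|^2)\,dx\wedge dy$, are regarded as $2$-forms. Constants $C$ never depend on the index $k$ of a sequence.

\section{Preliminaries.}\label{sec1}

\subsection{Asymptotically holomorphic sequences.}

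By Nash's theorem, we may fix an isometric embedding $X\subset\bbr^\nu$ of each manifold. For products we use product embeddings. Smooth maps on $X$ are tacitly extended to compactly supported smooth maps on $\bbr^\nu$.

An \textit{integrand} is a continuous function $Q(p,A)$ of $p\in\bbr^\nu$ and $A\in\mathrm{Hom}_\bbr(\bbc,\bbr^\nu)$, which is a quadratic form in $A$ and is invariant under rotations of $\bbc$. A smooth map $u:\Sigma\to\bbr^\nu$ then has a density $Q(u)=Q(u,du)\,dx\wedge dy$. The energy density, and the pullback of any continuous $2$-form, are of this type. Set
$$\cH_X=\{(p,A):\ p\in X,\ A:\bbc\to T_pX\text{ is complex linear}\}.$$
A real quadratic form on $T_pX$ which is invariant under the circle is Hermitian. There is therefore a unique continuous real $(1,1)$-form $\phi_Q$ on $X$ with $Q(p,A)=\phi_Q(A(1),A(i))$ on $\cH_X$.

\begin{definition}
A \textit{sequence} will mean a sequence of smooth, uniformly bounded maps $u_k:\Sigma_k\to\bbr^\nu$ from weighted surfaces, with $\int|du_k|^2\leq C$. It is \textit{asymptotically holomorphic} if $\int Q(u_k)\to0$ whenever $\phi_Q=0$. It \textit{represents} a closed positive current $T$ on $X$ if
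$$\int_{\Sigma_k}Q(u_k)\longrightarrow\langle T,\phi_Q\rangle\qquad\text{for every integrand }Q.$$
\end{definition}

The maps are not required to take values in $X$. This will allow us to interpolate linearly between them.

Extend $\omega_p$ to the vectors of $\bbr^\nu$ by orthogonal projection to $T_pX$, and then to a continuous $2$-form $\tilde\omega$ on $\bbr^\nu$ of comass strictly less than $1$ outside $X$. By Wirtinger's inequality, the integrand
$$\delta_X(u)=|du|^2-2u^*\tilde\omega$$
is nonnegative, and vanishes exactly on $\cH_X\cup\{A=0\}$. For a map into $X$, it is a constant multiple of $|\dbar u|^2$.

\begin{lemma}\label{lem:basic}
Let $u_k$ be a sequence, and $\rho:X\to Z$ a morphism.
\begin{enumerate}
\item Let $\delta\geq0$ be an integrand which vanishes only at points of $\cH_X\cup\{A=0\}$. If $\int\delta(u_k)\to0$, then $u_k$ is asymptotically holomorphic.
\item If $u_k$ is asymptotically holomorphic, then a subsequence represents a closed positive current on $X$.
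\item If $u_k$ represents $T$, then $\rho\circ u_k$ represents $\rho_*T$.
\item Let $u_k$ represent $T$, and let $g_k$ be a sequence of maps from the same surfaces to the ambient space of $Z$. Then $(u_k,g_k)$ represents $(\id,\rho)_*T$ if and only if
\begin{equation}\label{eq:follow}
\int_{\Sigma_k}|dg_k-d(\rho\circ u_k)|^2+|g_k-\rho\circ u_k|^2\,|du_k|^2\longrightarrow0.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\phi_Q=0$, compactness gives $|Q|\leq\varepsilon|A|^2+C_\varepsilon\delta$ for bounded $p$ and every $\varepsilon>0$.

(2) The closed currents $(u_k)_*[\Sigma_k]$ have bounded mass, so a subsequence converges to some $T$. This limit kills every form whose restriction to $X$ has no $(1,1)$-part, so it is a closed current of bidimension $(1,1)$ on $X$. Subtracting from $Q$ a $2$-form which extends $\phi_Q$ shows that the subsequence represents $T$. Every semipositive form is $\phi_Q$ for some $Q\geq0$, so $T$ is positive.

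(3) The integrand $\rho^*Q(p,A)=Q(\rho(p),d\rho\circ A)$ satisfies $\phi_{\rho^*Q}=\rho^*\phi_Q$.

(4) The integrand in \eqref{eq:follow} vanishes on the complex lines tangent to the graph of $\rho$, which proves necessity. Conversely, for bounded $p,p'$,
$$|Q(p,A)-Q(p',A')|\leq(\varepsilon+C_\varepsilon|p-p'|^2)|A|^2+C|A-A'|(|A|+|A'|).$$
We apply this to $(u_k,\rho\circ u_k)$ and $(u_k,g_k)$, and use (3).
\end{proof}

\begin{definition}
When the conditions of Lemma \ref{lem:basic}(4) hold, we say that $g_k$ \textit{follows} $\rho$. The sequence $u_k$ \textit{realises} $\rho$ if some sequence of holomorphic maps $\Sigma_k\to Z$ follows $\rho$.
\end{definition}

\begin{remark}\label{rem:closed}
The currents which are represented by a sequence realising $\rho$ form a weakly closed cone. Indeed, composing with a fixed bounded smooth map equal to the identity on $X$, we may assume that all maps take values in one ball. The space of integrands over a ball is separable, so a diagonal argument applies.
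\end{remark}

\subsection{Existence of representing sequences.}

We use Federer's approximation theorem \cite[4.2.24]{federer}. It states that a compactly supported normal current $T$ in $\bbr^\nu$ is a flat limit of real polyhedral chains $P_k$, supported in a fixed compact set, whose masses satisfy
$$\mathbf M(P_k)+\mathbf M(\partial P_k)\leq\mathbf M(T)+\mathbf M(\partial T)+o(1).$$

\begin{proposition}\label{prop:federer}
Every closed positive current $T$ on $X$ is represented by a sequence.
\end{proposition}
\begin{proof}
We have $\partial T=0$ and $\mathbf M(T)=\langle T,\omega\rangle$. By lower semicontinuity of mass, $\mathbf M(P_k)\to\mathbf M(T)$ and $\mathbf M(\partial P_k)\to0$. Subtracting the cone over $\partial P_k$, we may assume that $P_k$ is a cycle. The cycles of a finite simplicial complex form a rational subspace of its chains, so we may also assume that $P_k$ is $w_k>0$ times an integral simplicial cycle.

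List the oriented triangles of this integral cycle with multiplicity, and glue their edges in oppositely oriented pairs. The result is a closed oriented surface with a flat cone metric, hence a Riemann surface $\Sigma_k$. We give it the weight $w_k$. Its map to $\bbr^\nu$ is an isometry on each triangle, so has energy $2\mathbf M(P_k)$. Let $u_k$ be a sufficiently close smooth approximation of this map in $W^{1,2}\cap C^0$. Then $(u_k)_*[\Sigma_k]\to T$, and
$$\int\delta_X(u_k)\longrightarrow2\mathbf M(T)-2\langle T,\omega\rangle=0.$$
Lemma \ref{lem:basic}(1,2) gives the result.
\end{proof}

\section{A general lifting theorem.}\label{sec2}

In this section, $E=L_0\oplus\dots\oplus L_m$ is an orthogonal sum of Hermitian holomorphic line bundles on a manifold $B$, which may be a point. The projection is $\pr:\bbp(E)\to B$.

\begin{theorem}\label{thm:lift}
Let $\rho:X\to\bbp(E)$ be a morphism, and let $T$ be a closed positive current which charges no proper analytic subset of $X$. Suppose that $u_k$ represents $T$ and realises $\pr\circ\rho$. Then the pullback of $u_k$ to suitable covers realises $\rho$.
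\end{theorem}

We fix holomorphic maps $f_k:\Sigma_k\to B$ following $\pr\circ\rho$. Discarding summands of $E$, we assume that $\rho(X)$ lies in no coordinate divisor. We also assume $m\geq1$, as there is otherwise nothing to prove.

\subsection{Smooth lifts.}

\begin{lemma}\label{lem:smooth}
There are smooth maps $g_k:\Sigma_k\to\bbp(E)$ which follow $\rho$ and satisfy $\pr\circ g_k=f_k$.
\end{lemma}
\begin{proof}
We use the averaging argument of \cite{hl}. Embed $E$ smoothly and isometrically in a trivial bundle, and let $e(b)$ be the orthogonal projector onto $E_b$. Let $\Pi(p)$ be the orthogonal projector onto the line $\rho(p)$, extended to $\bbr^\nu$ with Hermitian values. Set
$$H(p,b)=e(b)\Pi(p)e(b)\in\Herm(E_b),$$
and let $r(p,b)$ be its distance, in operator norm, to the rank one orthogonal projectors of $E_b$. On the set $\{r\leq1/8\}$, the top eigenline of $H$ defines a smooth map $\Psi$ to $\bbp(E)$, which we extend smoothly to the ambient spaces.

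On the graph of $\pr\circ\rho$ we have $r=0$ and $\Psi=\rho$. Since $(u_k,f_k)$ represents a current on this graph, $\Psi(u_k,f_k)$ follows $\rho$. For the same reason, the sets $U_k=\{r(u_k,f_k)>1/8\}$ satisfy
\begin{equation}\label{eq:bad}
\int_{U_k}|du_k|^2+|df_k|^2\longrightarrow0.
\end{equation}

Choose a smooth $\chi(p,b)\in[0,1]$, equal to $0$ where $r\leq1/8$ and to $1$ where $r\geq1/4$. Choose a finite-dimensional space of smooth sections of $\Herm(E)$ which spans every fibre. Let $t$ range over a ball in this space, small enough that $\|t\|\leq1/8$. We consider $H_t=H+\chi t$ along $(u_k,f_k)$, and write $\Delta_t$ for the gap between its two largest eigenvalues.

Where $r\leq1/4$, we have $\Delta_t\geq1/4$. Elsewhere, $t\mapsto H_t$ is an affine submersion onto the fibre of $\Herm(E)$. Hermitian matrices with a multiple eigenvalue have real codimension three, so for almost every $t$ we have $\Delta_t>0$ on all of $\Sigma_k$. The top eigenline is then a smooth lift $g_{k,t}$ of $f_k$, and
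$$|dg_{k,t}|^2\leq C(1+\Delta_t^{-2})(|du_k|^2+|df_k|^2).$$
In terms of eigenvalues, Lebesgue measure on Hermitian matrices has density $\prod_{i<j}(\lambda_i-\lambda_j)^2$. The average of $\Delta_t^{-2}$ over $t$ is therefore bounded, uniformly in $k$ and in the point of $\Sigma_k$. By \eqref{eq:bad} and Fubini's theorem, we can choose $t=t_k$ so that $g_k=g_{k,t_k}$ has energy tending to zero on $U_k$. Outside $U_k$ it equals $\Psi(u_k,f_k)$, so \eqref{eq:follow} holds.
\end{proof}

\subsection{Meromorphic sections.}

Let $(\Lambda,h)$ be a Hermitian holomorphic line bundle on a compact Riemann surface, with Chern form $\Theta_h$ and Chern connection $\nabla=\nabla'+\dbar$. Let $W=\Lambda\cup D_\infty$ be the associated ruled surface, and let $y$ be the tautological section over the total space of $\Lambda$. Given a smooth section $\xi$ of $\Lambda$, we set $a=y-\xi$ and
$$\Omega_h=\Theta_h+dd^c\log(1+|a|_h^2),\qquad
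\nu_h=\frac i{2\pi}\,\frac{h\,\nabla'a\wedge\overline{\nabla'a}}{(1+|a|_h^2)^2}.$$
In the coordinate $1/y$, one sees that both forms extend smoothly to $W$. On each fibre, both restrict to the Fubini--Study form centred at $\xi$. By the Poincar\'e--Lelong formula,
\begin{equation}\label{eq:class}
[\Omega_h]=[D_\infty]+[\Theta_h],\qquad[\Omega_h]\cdot D_\infty=0.
\end{equation}

\begin{lemma}\label{lem:curv}
There is an absolute constant $c$ such that, with $e_h=c(|\dbar\xi|_h^2+|\nabla'\dbar\xi|_h)$,
$$\Omega_h\geq\frac{\Theta_h}{1+|a|_h^2}+\frac12\nu_h-e_h.$$
\end{lemma}
\begin{proof}
We compute at a point, in a holomorphic frame with $h=1$ and $dh=0$ at that point. Put $\alpha=\partial a$ and $\beta=\overline{\dbar a}=-\overline{\dbar\xi}$, and write $|\alpha|^2=i\alpha\wedge\bar\alpha$. Then
$$2\pi\Omega_h=\frac{2\pi\Theta_h-2\,\mathrm{Re}(\bar a\,i\partial\dbar\xi)}{1+|a|^2}
+\frac{|\alpha|^2+|\beta|^2-2\,\mathrm{Re}(\bar a^2\,i\alpha\wedge\bar\beta)}{(1+|a|^2)^2}.$$
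The second numerator is at least $\frac12|\alpha|^2-2|a|^4|\beta|^2$, and $2|a|\leq1+|a|^2$.
\end{proof}

We also use the following consequence of \cite[Theorem 1.1]{sz} and Bertini's theorem. A K\"ahler form $\Omega$ with rational class on a projective surface is a weak limit of currents $l^{-1}[C_l]$, where $C_l$ is a smooth irreducible curve of class $l[\Omega]$ and $l\to\infty$.

\begin{proposition}\label{prop:mero}
For each $k$, let $(\Lambda_k,h_k)$ be a Hermitian holomorphic line bundle on a weighted surface $\Sigma_k$, let $x_k$ be a smooth section of it, and let $\sigma_k$ be a smooth positive area form. Assume that
$$\int\sigma_k\leq C,\qquad|\Theta_{h_k}|+|\nabla x_k|^2\leq C\sigma_k,\qquad|x_k|\leq1,\qquad\int|\dbar x_k|^2\to0,$$
and that
\begin{equation}\label{eq:nomass}
\lim_{s\to0}\ \limsup_{k\to\infty}\int\frac{s^2}{s^2+|x_k|^2}\,\sigma_k=0.
\end{equation}
Then there are covers $\Sigma'_k\to\Sigma_k$, meromorphic sections $y_k$ of $\Lambda_k$ on $\Sigma'_k$ which are nonzero on each component, and Borel sets $O_k\subset\Sigma'_k$, such that the following all tend to zero:
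$$\deg(\text{poles of }y_k),\qquad\int_{\Sigma'_k\setminus O_k}\sigma_k,\qquad\sup_{O_k}|y_k-x_k|,\qquad\int_{O_k}|\nabla(y_k-x_k)|^2.$$
\end{proposition}
\begin{proof}
We drop the index $k$.

\textit{Regularising the section.} Let $\xi$ minimise $\int|\dbar\xi|^2+|\xi-x|^2\sigma$. It is the smooth solution of a linear elliptic equation, which gives $|\nabla'\dbar\xi|\leq C|\xi-x|\sigma$. The minimum is at most $\int|\dbar x|^2$. The Cauchy--Schwarz inequality and the Bochner--Kodaira identity therefore give
\begin{equation}\label{eq:reg}
\int e_h\to0,\qquad\int|\xi-x|^2\sigma\to0,\qquad\int|\nabla(\xi-x)|^2\to0.
\end{equation}
In particular, $\int|\nabla\xi|^2\leq C$.

\textit{Constructing a K\"ahler form.} Fix $0<s<1$, and consider the metric
$$h_s=\frac h{s^2(s^2+|\xi|_h^2)}.$$
Its Chern form is the restriction of $\Omega_{h/s^2}$ to $\{y=0\}$. Hence Lemma \ref{lem:curv} gives
$$\Theta_{h_s}\geq-C\frac{s^2}{s^2+|\xi|^2}\,\sigma-s^{-2}e_h.$$
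The Chern connections of $h$ and $h_s$ differ by $\partial\log(s^2+|\xi|^2)$, so
$$e_{h_s}\leq Cs^{-4}\big(e_h+|\nabla\xi|\,|\dbar\xi|\big).$$
By \eqref{eq:nomass} and \eqref{eq:reg}, we may choose a smooth area form
$$\eta>\max(-\Theta_{h_s},0)+e_{h_s},\qquad\text{with}\qquad\lim_{s\to0}\limsup_{k\to\infty}\int\eta=0,$$
whose unweighted integral over each component of $\Sigma$ is rational. By Lemma \ref{lem:curv} and \eqref{eq:class}, the form $\Omega_{h_s}+\eta$ is K\"ahler, with rational class, on each component of $W$.

\textit{Choosing the cover.} Over a component of $\Sigma$ of weight $w$, approximate this form by $l^{-1}[C_l]$ with $l\geq2$, and give $C_l$ the weight $w/l$. These curves form a cover $\Sigma'$, on which $y$ is a nonzero meromorphic section. By \eqref{eq:class}, its polar divisor has degree $\int\eta$.

The function $\psi=|a|_h^2/(1+|a|_h^2)$ is continuous on $W$, and
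$$\psi\leq|a|_h=s(s^2+|\xi|^2)^{1/2}|a|_{h_s}.$$
The Fubini--Study measure has a finite first moment. If the approximation is close enough, we thus have
$$\int_{\Sigma'}\psi\sigma\leq s+\int_W\psi\,\sigma\wedge\Omega_{h_s}\leq s+Cs\int_\Sigma(1+|\xi|)\sigma\leq Cs.$$
We now let $s=s_k\to0$ slowly enough that $\int\eta\to0$.

\textit{Estimating the derivative.} Integrate Lemma \ref{lem:curv}, for the original metric $h$, over $\Sigma'\subset W$. Using \eqref{eq:class}, we find
$$\frac12\int_{\Sigma'}\nu_h\leq\int_\Sigma\eta+\int_{\Sigma'}\psi\,\Theta_h+\int_\Sigma e_h\longrightarrow0.$$
Both $a$ and $\xi-x$ tend to zero in $\sigma$-measure. Let $O=\{|a|+|\xi-x|\leq\varepsilon_k\}$, with $\varepsilon_k\to0$ slowly enough that the measure of the complement tends to zero. On $O$ we have $|\nabla'a|^2\leq C\nu_h$, while $\dbar a=-\dbar\xi$. Together with \eqref{eq:reg}, this gives $\int_O|\nabla(y-x)|^2\to0$.
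\end{proof}

\subsection{Holomorphic lifts.}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $g_k$ be given by Lemma \ref{lem:smooth}. It represents $\rho_*T$, so $\int|\dbar g_k|^2\to0$. Let $\sigma_k$ be the sum of $|du_k|^2+|dg_k|^2$ and a positive area form of mass $1/k$.

The pulled-back Chern connection makes $\Lambda=g_k^*\cO(1)$ a holomorphic line bundle on $\Sigma_k$. The homogeneous coordinates of $\bbp(E)$ pull back to smooth sections $x_0,\dots,x_m$ of the holomorphic bundles $\Lambda\otimes f_k^*L_j$. They satisfy
$$\sum_j|x_j|^2=1,\qquad|\nabla x_j|\leq C|dg_k|,\qquad|\dbar x_j|\leq C|\dbar g_k|.$$
The measures $(g_k)_*\sigma_k$ converge to a measure bounded by $C\rho_*(T\wedge\omega)$, which charges no coordinate divisor. Thus \eqref{eq:nomass} holds for each $x_j$. We apply Proposition \ref{prop:mero} to each of them, pass to a common cover $\Sigma'_k$, and let $O_k$ be the intersection of the resulting sets. The meromorphic sections define a holomorphic lift of $f_k$,
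$$g'_k=[y_0:\dots:y_m]:\Sigma'_k\to\bbp(E).$$

On $O_k$, for large $k$, the map $g'_k$ is a fixed smooth function of $(g_k,y-x)$ which equals $g_k$ when $y-x=0$. Hence on $O_k$,
$$|g'_k-g_k|\leq C|y-x|,\qquad|dg'_k-dg_k|\leq C\big(|\nabla(y-x)|+|y-x|\,|dg_k|\big).$$
It follows that $g'_k-g_k\to0$ uniformly on $O_k$, and that $\int_{O_k}|dg'_k-dg_k|^2\to0$.

It remains to bound the energy of $g'_k$ outside $O_k$. Let $D_k$ be the sum of the polar divisors of the $y_j$. The $y_j$ give a nonzero map $\Lambda^{-1}(-D_k)\to(g'_k)^*\cO(-1)$ on each component, so $\deg(g'_k)^*\cO(1)\leq\deg\Lambda+o(1)$. Choose a K\"ahler form $\omega'$ on $\bbp(E)$ whose class is $c_1(\cO(1))$ plus a pullback from $B$. Then
$$\int_{\Sigma'_k}(g'_k)^*\omega'\leq\int_{\Sigma'_k}g_k^*\omega'+o(1)=\int_{O_k}g_k^*\omega'+o(1)=\int_{O_k}(g'_k)^*\omega'+o(1).$$
Since $g'_k$ is holomorphic, its energy outside $O_k$ tends to zero. So do the energies of $u_k$ and $g_k$. Therefore $g'_k$ satisfies \eqref{eq:follow}.
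\end{proof}

\section{Application to bundles over surfaces.}\label{sec3}

\subsection{Pencils and fibre powers.}

\begin{theorem}\label{thm:surface}
Let $\pi:X\to S$ be a smooth morphism with connected fibres onto a surface. Let $T$ be a smooth closed positive form on $X$ with $[\pi_*T]\in\NS(S)_\bbr$. Then $T$ is represented by a sequence which realises $\pi$.
\end{theorem}

The proof ends in Section \ref{sec:proof}. We begin with two reductions, and write $n=\dim X$.

A general pencil in a sufficiently high power of an ample line bundle has only integral members, of arithmetic genus $\gamma\geq1$. We blow up its base points, and pull back $X$ and $T$. By Lemma \ref{lem:basic}(3), it is enough to prove the theorem after this change. We thus have a morphism $\zeta:S\to\bbp^1$ with integral fibres, and a section $o$.

Next, we add to $T$ a form $\pi^*\alpha\wedge\omega^{n-2}$, with $\alpha$ a small K\"ahler form on $S$. This adds a fixed positive multiple of $\alpha$ to $\pi_*T$. By Remark \ref{rem:closed}, we may therefore assume that $[\pi_*T]$ is rational and ample. After scaling,
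\begin{equation}\label{eq:norm}
[\pi_*T]=\frac1d[D],\qquad d=D\cdot\zeta^{-1}(\mathrm{pt}),
\end{equation}
for a very ample divisor $D$. In particular, $T$ has integral $1$ on the general fibre of $\zeta\circ\pi$.

Let $M$ be a large integer, and set
$$N=dM^2>\gamma,\qquad L=\cO_S(M^2D+\gamma M\,o).$$
The line bundle $L$ has degree $N+\gamma M>2\gamma-2$ on the fibres of $\zeta$, so $\zeta_*L$ is a vector bundle whose formation commutes with base change. A point $b$ of
$$P=\bbp(\zeta_*L)\longrightarrow\bbp^1$$
is an effective divisor $\cD_b$ on a fibre of $\zeta$. Since the fibres are integral, the universal divisor $\cD\subset P\times S$ is finite and flat over $P$.

Let $\cC$ be the generic fibre of $\zeta$, a curve over $K=\bbc(\bbp^1)$, and let $J$ be its Jacobian. Consider the subvariety of $\cC^N\times\cC^\gamma$ defined by
\begin{equation}\label{eq:relation}
v_1+\dots+v_N+M(z_1+\dots+z_\gamma)\sim L|_\cC.
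\end{equation}
The Abel--Jacobi map $\cC^N\to J$ is surjective. The Abel--Jacobi map $\cC^\gamma\to J$, and multiplication by $M$, are surjective and generically finite. We may thus choose an irreducible component of \eqref{eq:relation} which is generically finite over $\cC^N$, of some degree $d_0>0$. This component also dominates $\cC^\gamma$.

Let $Y_0$ be a smooth complex projective model of this component, on which the maps $v_i,z_j:Y_0\to S$ are morphisms, as well as the map $\rho:Y_0\to P$ given by \eqref{eq:relation}. By continuity, we have for every $p\in Y_0$ an equality of $0$-cycles
\begin{equation}\label{eq:cycle}
\cD_{\rho(p)}=\sum_iv_i(p)+M\sum_jz_j(p).
\end{equation}
The $N+\gamma$ maps $v_i,z_j$ are pairwise distinct. This is clear among the $v_i$, and among the $z_j$. Moreover, since $N>\gamma$, the pair formed by $v_i$ and the class of $\sum_lv_l$ dominates $\cC\times J$. The corresponding pair for $z_j$ factors through $\cC^\gamma$, so it does not.

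Finally, let $Y=Y_0\times_{S^N}X^N$. This is a manifold of dimension $N(n-1)+1$, with maps $p_i:Y\to X$ such that $\pi\circ p_i=v_i$. We define
$$R=\frac1{d_0}\,p_1^*T\wedge\dots\wedge p_N^*T.$$
Positive forms of bidimension $(1,1)$ are strongly positive, so $R$ is a smooth closed positive form of bidimension $(1,1)$ on $Y$. By Fubini's theorem over $\bbp^1$ and \eqref{eq:norm},
\begin{equation}\label{eq:marginal}
(p_i)_*R=T\qquad(1\leq i\leq N).
\end{equation}

\subsection{A height estimate.}

We take the K\"ahler form $\omega_S$ in the class of a very ample divisor $H$.

\begin{proposition}\label{prop:height}
There is a constant $C_0$, independent of $M$, such that
$$\sum_{j=1}^\gamma\int_YR\wedge z_j^*\omega_S\leq C_0.$$
\end{proposition}
\begin{proof}
For $v\in\cC(\bar K)$, let $h(v)$ be the $H$-degree of its closure in $S$, divided by the degree of that closure over $\bbp^1$. This is a Weil height. Let $\hat h$ be the N\'eron--Tate height of a symmetric ample line bundle on $J$. It is a nonnegative quadratic form on $J(\bar K)\otimes\bbq$, and differs from a Weil height by a bounded function \cite[Chapters 4--5]{lang}. By functoriality of heights,
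\begin{equation}\label{eq:heights}
\hat h([v-o])\leq C(1+h(v)),\qquad\sum_jh(z_j)\leq C\Big(1+\hat h\Big(\sum_j[z_j-o]\Big)\Big).
\end{equation}
The second inequality holds outside a proper closed subset of $\cC^\gamma$, because an ample bundle on $J$ pulls back to a big one on $\cC^\gamma$. The constants do not depend on $M$.

Choose general members $D_1,\dots,D_N$ of $|D|$, and set $G=\bigcap_iv_i^{-1}(D_i)\subset Y_0$. By Bertini's theorem, $G$ is a smooth curve with no component in any prescribed proper closed subset of $Y_0$. In the same way, $\prod_iD_i(\bar K)$ lies in any prescribed dense open subset of $\cC^N$. We may therefore assume that $G$ is finite over $\bbp^1$, that \eqref{eq:heights} holds on $G(\bar K)$, and that $G(\bar K)\to\prod_iD_i(\bar K)$ is $d_0$-to-one. Write $\mathbb E$ for the average over the $d_0d^N$ points of $G(\bar K)$. Integrating along the fibres of $Y\to Y_0$ and using \eqref{eq:norm}, we get
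$$\int_YR\wedge z_j^*\omega_S=\frac{G\cdot z_j^*H}{d_0d^N}=\mathbb E\,h(z_j).$$

Under this average the $v_i$ are independent, and each $[v_i-o]$ has mean
$$\ell=\tfrac1d[D-d\,o]\in J(K)\otimes\bbq.$$
Relation \eqref{eq:relation} reads $M\sum_j[z_j-o]=-\sum_i([v_i-o]-\ell)$. Since $\hat h$ is quadratic, the cross terms have mean zero, and
$$M^2\,\mathbb E\,\hat h\Big(\sum_j[z_j-o]\Big)=\sum_i\mathbb E\,\hat h([v_i-o]-\ell)\leq\sum_i\mathbb E\,\hat h([v_i-o])\leq CN\Big(1+\frac{D\cdot H}d\Big).$$
As $N=dM^2$, the second inequality of \eqref{eq:heights} gives the result.
\end{proof}

\subsection{The universal divisor.}

By Proposition \ref{prop:federer}, some sequence $u_k$ on weighted surfaces $\Sigma_k$ represents $R$. The bundle $\zeta_*L$ splits by Grothendieck's theorem. We may thus apply Theorem \ref{thm:lift} twice, first to $\bbp^1$ over a point and then to $P$ over $\bbp^1$. After passing to covers, we obtain holomorphic maps $g_k:\Sigma_k\to P$ which follow $\rho$.

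Let $\Sigma'_k$ be the disjoint union of the normalised irreducible components of $\Sigma_k\times_P\cD$. We weight each component by its multiplicity times the weight of its image. The projection $q_k:\Sigma'_k\to\Sigma_k$ then satisfies $(q_k)_*[\Sigma'_k]=(N+\gamma M)[\Sigma_k]$. The second projection is a holomorphic map $f_k:\Sigma'_k\to S$.

We shall use two facts from \cite[Chapter III, \S2]{dembook}. By the Skoda--El Mir theorem, the restriction of a closed positive current to an analytic subset is closed. By the support theorem, a closed positive current supported on a complex submanifold is the direct image of a current on that submanifold.

\begin{proposition}\label{prop:universal}
A subsequence of $(u_k\circ q_k,f_k)$ represents the following current on $Y\times S$:
$$\sum_{i=1}^N(\id,v_i)_*R+M\sum_{j=1}^\gamma(\id,z_j)_*R.$$
\end{proposition}
\begin{proof}
\textit{The energy is bounded.} For a continuous function $\chi$ on $S$, let $\tr\chi(b)$ be its sum over the cycle $\cD_b$. This is a continuous function on $P$. Near any $b\in P$, we may take the trace of a potential of $\omega_S$ defined near the support of $\cD_b$. Two such traces differ by a pluriharmonic function. A partition of unity then gives a continuous function $\varphi$ and a smooth closed $(1,1)$-form $\theta$ on $P$, both independent of $k$, such that
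$$\tau_k:=(q_k)_*f_k^*\omega_S=g_k^*\theta+dd^c(\varphi\circ g_k).$$
Hence $\int\tau_k\leq C$, which bounds the energy of $f_k$. Multiplying by the bounded function $\varphi\circ g_k$ and integrating by parts, we also get $\int|d(\varphi\circ g_k)|^2\leq C$.

\textit{The energy concentrates on the graphs.} Let $\beta\geq0$ be a smooth function on the ambient space of $Y\times P$ which vanishes exactly on the graph of $\rho$, and set $\beta_k=\beta(u_k,g_k)$. Since $g_k$ follows $\rho$,
$$\int\beta_k(|du_k|^2+|dg_k|^2)+|d\beta_k|^2\longrightarrow0.$$
Therefore
$$\int\beta_k\tau_k=\int\beta_k\,g_k^*\theta-\int d\beta_k\wedge d^c(\varphi\circ g_k)\longrightarrow0.$$
Let $\psi$ be the distance to the union of the graphs of the $v_i$ and $z_j$ in $Y\times S$. By \eqref{eq:cycle} and compactness, $\psi(u_k,f_k)\leq\varepsilon+C_\varepsilon\beta_k$ on $\Sigma'_k$ for every $\varepsilon>0$. It follows that
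$$\int_{\Sigma'_k}\delta_Y(u_k)+\delta_S(f_k)+\psi(u_k,f_k)\big(|du_k|^2+|df_k|^2\big)\longrightarrow0.$$
By Lemma \ref{lem:basic}(1,2), a subsequence represents a closed positive current $R'$ supported on the union of the graphs. Its direct image in $Y$ is $(N+\gamma M)R$.

\textit{The multiplicities.} Let $v$ be one of the maps $v_i,z_j$, and let $\mu\in\{1,M\}$ be its coefficient in \eqref{eq:cycle}. By the two facts above, the restriction of $R'$ to the graph of $v$ is $(\id,v)_*R_v$, for a closed positive current $R_v\leq(N+\gamma M)R$. Let $Z\subsetneq Y$ be the analytic set where two of the $N+\gamma$ maps agree. Since $R$ is smooth, $R_v$ does not charge $Z$. Hence $R'=\sum_v(\id,v)_*R_v$, and it is enough to show that $R_v=\mu R$ near each $p\notin Z$.

Choose $\chi$ equal to $1$ near $v(p)$, and to $0$ near the other points of $\cD_{\rho(p)}$. Then $\tr\chi=\mu$ near $\rho(p)$. For a test form $\phi$ supported close to $p$,
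$$\langle R_v,\phi\rangle=\lim\int_{\Sigma'_k}\chi(f_k)\,u_k^*\phi=\lim\int_{\Sigma_k}\tr\chi(g_k)\,u_k^*\phi=\mu\langle R,\phi\rangle,$$
as required.
\end{proof}

\subsection{Proof of the main result.}\label{sec:proof}

The surface $\Sigma'_k$ has $N$ main sheets, the $i$-th of which follows $v_i$. We want to map the $i$-th sheet to $X$ by $p_i$. These prescriptions conflict only near $Z$, which has zero capacity.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
We first fix $M$. Since $Z$ has real codimension at least two, logarithmic cut-offs give smooth functions $\lambda:Y\to[0,1]$ which vanish near $Z$ and are arbitrarily close to $1$ in $W^{1,2}(Y)$.

Given $\lambda$, the points $v_i(p),z_j(p)$ are uniformly separated for $p$ in its support. Choose a smooth function $\kappa:S\times S\to[0,1]$ equal to $1$ near the diagonal, and supported where the distance is less than half of this separation. Viewing $X$ inside $\bbr^\nu$, define
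$$\Phi:Y\times S\to\bbr^\nu,\qquad\Phi(p,s)=\lambda(p)\sum_{i=1}^N\kappa(s,v_i(p))\,p_i(p).$$
At most one term of the sum is nonzero wherever $\lambda\neq0$. Thus $\Phi$, and a suitable extension of it, are bounded independently of $M$ and $\lambda$. We have $\Phi=\lambda p_i$ on the graph of $v_i$, and $\Phi=0$ on the graph of $z_j$.

Set $u'_k=\Phi(u_k\circ q_k,f_k)$, and let $Q$ be an integrand on the ambient space of $X\times S$. For a smooth map $\Psi$ from $Y$ to that space, write $I(\Psi)=\langle R,\phi_{\Psi^*Q}\rangle$. Along the subsequence of Proposition \ref{prop:universal},
$$\lim_{k\to\infty}\frac1N\int_{\Sigma'_k}Q(u'_k,f_k)=\frac1N\sum_{i=1}^NI(\lambda p_i,v_i)+\frac MN\sum_{j=1}^\gamma I(0,z_j).$$
As $\lambda\to1$, the maps $\lambda p_i$ converge boundedly to $p_i$ in $W^{1,2}$. Since $R$ is smooth, \eqref{eq:marginal} gives
$$I(\lambda p_i,v_i)\longrightarrow I(p_i,v_i)=\langle(\id,\pi)_*T,\phi_Q\rangle.$$
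By Proposition \ref{prop:height}, the last term is at most $C_QC_0M/N=C_QC_0/(dM)$ in absolute value, where $C_Q$ depends only on $Q$.

We divide the weights of $\Sigma'_k$ by $N$. We then take a diagonal sequence with respect to $k\to\infty$, $\lambda\to1$ and $M\to\infty$, as in Remark \ref{rem:closed}. It represents $(\id,\pi)_*T$, and its second component is holomorphic.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\pi:X\to S$ be a split tower over a surface, and let $T$ be a smooth closed positive form of bidimension $(1,1)$ on $X$. These conditions are equivalent:
\begin{enumerate}
\item $T$ is a weak limit of effective real algebraic $1$-cycles;
\item $[T]$ lies in the real span of the classes of algebraic curves;
\item $[\pi_*T]\in\NS(S)_\bbr$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) holds because the span of the curve classes is closed, and (2)$\Rightarrow$(3) is clear.

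Assume (3). By Theorem \ref{thm:surface}, some sequence represents $T$ and realises $X\to X_0=S$. Applying Theorem \ref{thm:lift} at each level of the tower, we obtain a sequence which realises $X\to X_r=X$. Thus $T$ is represented by holomorphic maps $g_k:\Sigma_k\to X$, and the effective cycles $(g_k)_*[\Sigma_k]$ converge to $T$.
\end{proof}

\subsection{Consequences and comments.}

The equivalence of (1) and (2) passes to every manifold $X'$ which is the image of a split tower under a surjective morphism $f:X\to X'$. Indeed, take $\omega$ with rational class, and let $T'$ be a smooth closed positive form on $X'$ satisfying (2). Then $f^*T'\wedge\omega^{\dim X-\dim X'}$ satisfies (2) on $X$, and its direct image is a positive multiple of $T'$.

A K\"ahler form on $S$ whose class is not in $\NS(S)_\bbr$ cannot be a limit of curves. It is nevertheless a limit of pieces of curves, cut out by functions whose degree is negligible compared with the area.

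\begin{corollary}\label{cor:transc}
Let $\alpha$ be any K\"ahler form on a smooth projective surface $S$. There are weighted surfaces $\Sigma_k$, and holomorphic maps $f_k:\Sigma_k\to S$ and $t_k:\Sigma_k\to\bbp^1$, such that
$$\deg t_k\to0\qquad\text{and}\qquad(f_k)_*\big[\{|t_k|<1\}\big]\to\alpha.$$
\end{corollary}
\begin{proof}
Choose a K\"ahler form $\beta$ such that $[\alpha+\beta]$ is an ample class. Let $\mu_0,\mu_\infty$ be smooth probability measures on $\bbp^1$, supported in $\{|t|<1\}$ and $\{|t|>1\}$ respectively. Theorem \ref{thm:main} applies to $T=\alpha\wedge\mu_0+\beta\wedge\mu_\infty$ on $S\times\bbp^1$. This form has degree zero over $\bbp^1$, vanishes near $\{|t|=1\}$, and its part over the unit disc has direct image $\alpha$.
\end{proof}

We end with the role of the hypotheses. Smoothness of $T$ is used to define $R$, and to ensure that $R$ charges no analytic subset. Splitting is used in Proposition \ref{prop:mero}, where each coordinate supplies an almost semipositive metric on its own line bundle. For a non-split bundle, or for a blow-up, we have no such metric. Finally, the base has dimension two because the sampled points must form a divisor on a fibre of the pencil. Over a base of higher dimension they would form a $0$-cycle of higher codimension, and there is then in general no Jacobian in which to correct its class. We do not know whether conditions (1) and (2) are equivalent on a product of three curves of genus at least two.

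\end{document}
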